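\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newenvironment{problem}[1]
  {\par\medskip\noindent\textsc{#1}: \itshape}{\par\medskip}

\newcommand{\oi}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NP}{\textrm{NP}}
\newcommand{\coNP}{\textrm{coNP}}
\newcommand{\Pclass}{\textrm{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\COR}{COR}

\begin{document}

\title{A complexity obstruction to characterizing pure $O$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
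\subjclass[2020]{Primary: 05E40, 68Q17; secondary: 05E45, 13D40, 52B05}
\keywords{order ideal, pure $O$-sequence, $f$-vector, level algebra,
extension complexity}

\begin{abstract}
A pure $O$-sequence counts, degree by degree, the monomials of an order
ideal whose maximal elements all have the same degree. Characterizing
these sequences, and their squarefree relatives, the $f$-vectors of pure
simplicial complexes, is a long-standing problem. We show that neither
class has a good characterization unless $\NP=\coNP$. Recognizing pure
$O$-sequences is \NP-complete, even if the input is written in unary and is
known to be the Hilbert function of a level algebra. Recognizing
$f$-vectors of pure complexes is \NP-hard. We also prove, without any
complexity assumption, that the convex hull of the pure $O$-sequences of
socle degree $e$ in a suitable number of variables has extension complexity
$2^{\Omega(e^{1/3})}$. This last bound uses the encoding of cliques by order
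ideals that Braun and Pokutta introduced for border bases, which we carry
over from the order ideal to its sequence of counts.
\end{abstract}

\maketitle

\section{Introduction}

Many classification problems in combinatorics and commutative algebra ask
which lists of numbers arise from counting the parts of some object: the
faces of a simplicial complex in each dimension, or a basis of a graded
algebra in each degree. Often the object can be taken to be an
\emph{order ideal}, a finite set of monomials closed under taking divisors.
The list is then its \emph{degree vector} $(h_0,\dots,h_e)$, where $h_k$ is
the number of monomials of degree $k$.

For unrestricted order ideals the classification is complete.
Macaulay~\cite{Macaulay} described all degree vectors by explicit
inequalities between consecutive entries. Kruskal~\cite{Kruskal} and
Katona~\cite{Katona} did the same for squarefree order ideals, that is, for
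$f$-vectors of simplicial complexes. Both criteria can be checked in
polynomial time, and a sequence that fails them comes with a short reason,
namely a violated inequality.

\subsection{Pure order ideals}

An order ideal is \emph{pure} if all its maximal monomials have the same
degree $e$, called the \emph{socle degree}. Following
Stanley~\cite{Stanley77}, its degree vector is called a
\emph{pure $O$-sequence}. Whether the theorems of Macaulay and
Kruskal--Katona have counterparts under this one extra condition is the
central question about these sequences. It is the subject of the
monograph~\cite{BMMNZ} and of the survey~\cite{MNZ}.

There are necessary conditions and there are solved special cases.
Hibi~\cite{Hibi} proved that $h_i\le h_j$ whenever $i\le j\le e-i$, and
Hausel~\cite{Hausel} showed that the first half of a pure $O$-sequence has
first differences satisfying Macaulay's inequalities. Full descriptions are
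available in two variables (see~\cite{BMMNZ}) and, for both order ideals and
complexes, in socle degree three~\cite{CKK}. The general problem is widely
regarded as intractable~\cite{MNZ,PZ}. The aim of this paper is to turn that
opinion into a theorem.

\subsection{Where pure $O$-sequences arise}

\subsubsection*{Designs}
The sequence $\bigl(1,n,\binom n2,\frac13\binom n2\bigr)$ is a pure
$O$-sequence exactly if there is a Steiner triple system on $n$ points.
Similar sequences encode other Steiner systems, including projective planes.
For this reason a characterization is expected to be very difficult; see
\cite[Exercise~8.16]{Ziegler} and~\cite{BMMNZ}. This observation shows that
particular instances are unsolved, but it does not exclude an efficient
criterion.

\subsubsection*{Level algebras}
A standard graded Artinian algebra is \emph{level} if its socle lies in a
single degree. Pure $O$-sequences are the Hilbert functions of level
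algebras defined by monomials, so every restriction on Hilbert functions of
level algebras applies to them.

\subsubsection*{Matroids}
Stanley~\cite{Stanley77} conjectured that the $h$-vector of a matroid is a
pure $O$-sequence. Much of the interest in numerical criteria for purity
comes from this conjecture.

\subsection*{Our contribution}

For the polyhedral results we use an idea of Braun and Pokutta~\cite[Section~5]{BP}. They constructed a
zero-dimensional ideal whose border bases are supported on the order ideals
obtained by choosing $k$ variables and taking all monomials of degree at most
two in them. A dimension count forces the quadratic layer to be the
\emph{whole clique} on the chosen variables. From this they derived
\NP-hardness of finding the best such order ideal and, by projecting to the
correlation polytope, a lower bound on linear descriptions.

A degree vector does not record which variables are used, so this encoding is
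not directly visible in it. We choose \emph{exponents} instead of variables.
The divisors of $x_1^{b_1-1}\dotsm x_n^{b_n-1}$ have the generating function
\[
 \frac{1-\sum_i q^{b_i}+\sum_{i<j}q^{b_i+b_j}-\dotsb}{(1-q)^n}.
\]
The coefficients of the numerator are linear in the degree vector. Its first
layer lists the chosen numbers, and its second layer is the clique on them.
As in~\cite{BP}, the main work is to show that prescribed counts leave no room
for order ideals other than the intended ones.

\subsubsection*{Polyhedral complexity}
If the exponents have distinct pairwise sums, the clique can be read off from
the degree vector. Hence a face of the convex hull of pure $O$-sequences
projects onto the polytope of all $k$-cliques. We conclude that linear
optimization over pure $O$-sequences is \NP-hard and that their convex hull
has superpolynomial extension complexity
(Theorems~\ref{thm:opt} and~\ref{thm:xc}).

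\subsubsection*{Recognizing pure $O$-sequences}
For triangles with a fixed sum of exponents, the second layer is determined by
the first. The degree vector of a disjoint union of such pieces then shows
which exponents occur but hides how they are grouped. We use this to prove
that recognizing pure $O$-sequences is \NP-complete, even for unary input
(Theorem~\ref{thm:main}). All sequences in the reduction are Hilbert functions
of level algebras (Proposition~\ref{prop:level}).

\subsubsection*{Recognizing $f$-vectors of pure complexes}
In the squarefree case there are no exponents to choose. We put the clique on
the facets instead, with the sizes of their intersections as edge weights, and
prove that recognizing $f$-vectors of pure complexes is \NP-hard
(Theorem~\ref{thm:complex}).

\subsection*{Related work}

We are not aware of an earlier hardness result for either recognition problem.
Irregularities of the two sets of sequences were exhibited
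in~\cite{BMMNZ,PZ}. The closest hardness result known to us is due to
Colbourn, Phelps and R\"odl~\cite{CPR}: it is \NP-complete to decide whether a
multiset is the list of block sizes of a pairwise balanced design. There the
input describes every block and the blocks have different sizes, whereas here
the generators have equal degree and only total counts are given.
Nevo~\cite{Nevo} proposed computational complexity as a measure for sets of
$f$-vectors, in the setting of polytopes and spheres.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:polytope} introduces the pure $O$-sequence polytope and finds
the cliques in it. Section~\ref{sec:recognition} treats the two recognition
problems and discusses the consequences. Section~\ref{sec:conclusion} lists
open questions.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $(a)_+=\max(a,0)$. The characteristic vector
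of a set $S$ is $\mathbf 1_S$.

\subsection{Order ideals and boxes}

\begin{defn}
An \emph{order ideal} $\oi$ is a finite non-empty set of monomials that is
closed under taking divisors. Its \emph{generators} are its maximal elements
under divisibility. If $h_k$ is the number of monomials of degree $k$ in
$\oi$ and $e$ is the largest degree, then $(h_0,\dots,h_e)$ is the
\emph{degree vector} of $\oi$, and we put $H_\oi(q)=\sum_k h_kq^k$. An
\emph{$O$-sequence} is the degree vector of an order ideal. A \emph{pure
$O$-sequence} is the degree vector of an order ideal all of whose generators
have degree $e$.
\end{defn}

Thus $h_0=1$, and $h_1$ is the number of variables that occur. A pure order
ideal has exactly $h_e$ generators. An order ideal of squarefree monomials is
a simplicial complex, its generators are the facets, and $h_k$ counts the
faces with $k$ vertices. In this case we call the degree vector the
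\emph{$f$-vector}, without the customary shift of indices.

\begin{defn}
The \emph{box} $[u]$ of a monomial $u=x_1^{b_1-1}\dotsm x_n^{b_n-1}$ is the set
of divisors of $u$. The number $b_i\ge1$ is the \emph{side} of $x_i$.
\end{defn}

A box is a product of chains, and therefore
\begin{equation}\label{eq:box}
 (1-q)^nH_{[u]}(q)=\prod_{i=1}^n(1-q^{b_i}).
\end{equation}
A variable that does not divide $u$ has side $1$ and contributes the same
factor to both sides of the equation. For $n=3$ and $T=b_1+b_2+b_3$, the three
pairwise sums are the numbers $T-b_i$, so that
\begin{equation}\label{eq:triangle}
 (1-q)^3H_{[u]}(q)=1-\sum_{i=1}^3q^{b_i}+\sum_{i=1}^3q^{T-b_i}-q^T.
\end{equation}

\begin{example}[The grouping of the sides is invisible]
In the array
\[
\begin{pmatrix}5&10&3\\4&6&8\\9&2&7\end{pmatrix}
\]
all rows and columns sum to $18$. Take three boxes in disjoint sets of
variables, with the rows as their sides. Their union is pure of socle degree
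$15$. By~\eqref{eq:triangle} its degree vector depends only on the set of nine
entries. It is
\[
 (1,9,17,26,35,43,49,52,52,49,43,35,26,17,9,3),
\]
and the columns give the same vector.
\end{example}

\subsection{Quoted results}
\label{sec:quoted}

Besides the \NP-completeness of \textsc{Clique}~\cite{GJ}, we need four facts.
The first concerns the following problem.

\begin{problem}{3-Partition}
Given positive integers $a_1,\dots,a_{3t}$ and $T$ with $\sum_ia_i=tT$, decide
whether the $a_i$ can be split into $t$ triples, each with sum $T$.
\end{problem}

This problem is \NP-complete for unary input~\cite{GJ}, and it remains so if
the $a_i$ are pairwise distinct~\cite{HWW}. We always assume
\begin{equation}\label{eq:range}
 T/4<a_i<T/2\qquad\text{for all }i.
\end{equation}
This is no restriction. If some $a_i\ge T$ the answer is no, and otherwise we
add $2T$ to every $a_i$ and replace $T$ by $7T$.

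Second, Erd\H os and Tur\'an~\cite{ET} showed that for an odd prime $p$ the
numbers $2pi+(i^2\bmod p)$ with $0\le i<p$ form a \emph{Sidon set}: the sums of
two of them, with repetition allowed, are different for different unordered
pairs. By Bertrand's postulate, for every $N\ge2$ one can thus compute a Sidon
set of $N$ integers in $[0,8N^2)$ in time polynomial in $N$.

Third, the \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least
number of facets of a polytope that maps affinely onto $P$. It does not
increase when passing to a face or to an affine image. The \emph{correlation
polytope} $\COR(m)=\conv\{\mathbf 1_S\mathbf 1_S^{\intercal}:S\subseteq[m]\}$
has exponential extension complexity~\cite{FMPTW}; more precisely,
$\xc(\COR(m))\ge1.5^m$ by~\cite{KW}.

Finally, let $(1,3,h_2,\dots,h_e)$ satisfy $h_k=h_{e-k}$ for all $k$, and
suppose that $(1,h_1-h_0,\dots,h_{\lfloor e/2\rfloor}-h_{\lfloor e/2\rfloor-1})$
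is an $O$-sequence, possibly followed by zeros. Then Stanley's
theorem~\cite[Theorem~4.2]{Stanley78} provides a standard graded Artinian
Gorenstein $\C$-algebra with Hilbert function $(1,3,h_2,\dots,h_e)$. We use this
only in Proposition~\ref{prop:level}.

\section{The pure $O$-sequence polytope}
\label{sec:polytope}

The most direct way to describe a set of integer vectors is by linear
inequalities. We therefore begin with the convex hull.

\begin{defn}
The \emph{pure $O$-sequence polytope} $P(n,e)\subseteq\R^{e+1}$ is the convex
hull of the degree vectors of all pure order ideals of socle degree $e$ in the
variables $x_1,\dots,x_n$.
\end{defn}

\subsection{A face consisting of cliques}

For $h\in\R^{e+1}$ define $c_j(h)$ by
\[
 (1-q)^n\sum_{k=0}^eh_kq^k=\sum_{j\ge0}c_j(h)q^j.
\]
Each $c_j$ is a linear form with integer coefficients.

\begin{lem}\label{lem:face}
Let $N\ge2$ and $k\in[N]$. Put $M=8N^2$ and $n=k+1$, and let $e\ge3M(k+2)$. Let
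$\beta_1,\dots,\beta_N$ be a Sidon set of integers in $[2M,3M)$. Then $P(n,e)$
has a face $F$ that is the convex hull of pure $O$-sequences $h^S$, one for each
$k$-element set $S\subseteq[N]$, such that
\begin{equation}\label{eq:clique}
 -c_{\beta_i}(h^S)=\mathbf 1_S(i),\qquad
 c_{\beta_i+\beta_j}(h^S)=\mathbf 1_S(i)\,\mathbf 1_S(j)\quad(i\ne j).
\end{equation}
\end{lem}

\begin{proof}
We repeatedly pass to the face on which a valid inequality is tight. Each such
face is the convex hull of the pure $O$-sequences that it contains.

\begin{enumerate}
\item The inequality $h_e\ge1$ is tight exactly for boxes. Their sides
$b_1,\dots,b_n$ have sum $e+n$, and by~\eqref{eq:box} the $c_j$ are the
coefficients of $\prod_i(1-q^{b_i})$.

\item If no side is smaller than $j\ge1$, then $-c_j$ is the number of sides
equal to $j$. Hence we can impose $c_1=0,\dots,c_{2M-1}=0$ in this order. The
remaining boxes are those whose sides are all at least $2M$.

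\item A sum of two sides is now at least $4M$. So for $2M\le j<4M$, the value
$-c_j$ is again the number of sides equal to $j$. We impose $c_j=0$ for every
$j$ in this range other than $\beta_1,\dots,\beta_N$. Write $y_i=-c_{\beta_i}$.

\item The $n$ sides cannot all be smaller than $3M$, because $e+n>3Mn$. Thus
$\sum_iy_i\le k$ is valid, and we impose equality. Now $k$ sides are among the
$\beta_i$, and the last side is larger than $e-3Mk\ge6M$.

\item A sum of three sides is at least $6M$. Hence for $4M\le j<6M$, the value
$c_j$ is the number of pairs among the $k$ small sides that have sum $j$. The
Sidon property gives $c_{2\beta_i}=\binom{y_i}2\ge0$, and
$c_{\beta_i+\beta_j}=y_iy_j$ for $i\neq j$. We impose $c_{2\beta_i}=0$ for all
$i$, which means $y_i\in\{0,1\}$.
\end{enumerate}

The boxes that are left have the sides $\beta_i$ for $i$ in some $k$-element set
$S$, together with one further side that makes the sum $e+n$. Conversely, for
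each $S$ this box passes all five steps. Its degree vector $h^S$
satisfies~\eqref{eq:clique}.
\end{proof}

\subsection{Optimization and extension complexity}

With Lemma~\ref{lem:face} in place of \cite[Lemma~5.2]{BP}, the two arguments
of \cite[Theorems~5.1 and~5.3]{BP} apply to degree vectors.

\begin{thm}\label{thm:opt}
Given $n$ and $e$ in unary and $w\in\Z^{e+1}$, it is \NP-hard to maximize
$\sum_kw_kh_k$ over the pure $O$-sequences of socle degree $e$ with $h_1\le n$.
\end{thm}

\begin{proof}
Consider a graph with vertex set $[N]$ and edge set $E$, and a clique size $k$.
Apply Lemma~\ref{lem:face} with $e=3M(k+2)$. Its proof obtains $F$ by
maximizing, one after another, integer linear forms $\ell_1,\dots,\ell_{r-1}$,
where $r$ is polynomial in $N$. Put
$\ell_r=\sum_{\{i,j\}\in E}c_{\beta_i+\beta_j}$. By~\eqref{eq:clique},
$\ell_r(h^S)$ is the number of edges inside $S$. So the maximum of $\ell_r$ on
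$F$ is $\binom k2$ if and only if the graph has a $k$-clique.

On $P(n,e)$ all coordinates are at most $2^{n+e}$. Hence all $|\ell_i|$ are
bounded there by an explicit integer $\Lambda$ of polynomial bit length. A pure
$O$-sequence that maximizes $\sum_{i=1}^r(2\Lambda+1)^{r-i}\ell_i$ maximizes
$(\ell_1,\dots,\ell_r)$ lexicographically, and the optimal value determines the
maximum of $\ell_r$ on $F$.
\end{proof}

\begin{thm}\label{thm:xc}
For all $m\ge1$ and $e\ge288m^3$ we have $\xc(P(m+1,e))\ge1.5^m$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:face} with $N=2m$ and $k=m$. This is possible because
$3M(k+2)=96m^2(m+2)\le288m^3$. Map $h$ to the $m\times m$ matrix with diagonal
entries $-c_{\beta_i}(h)$ and off-diagonal entries $c_{\beta_i+\beta_j}(h)$, for
$i,j\in[m]$. This linear map sends $h^S$ to
$\mathbf 1_{S\cap[m]}\mathbf 1_{S\cap[m]}^{\intercal}$. Any subset of $[m]$ can
be completed to an $m$-element subset of $[2m]$ by elements larger than $m$. So
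the image of $F$ is $\COR(m)$.
\end{proof}

\section{Complexity of recognizing pure $O$-sequences}
\label{sec:recognition}

Hardness of optimization does not imply hardness of recognition. Indeed, the
sequences $h^S$ above are easy to recognize, since $S$ can be read off from
them. We now construct sequences that determine the pieces of an order ideal
but not the way in which the pieces fit together.

\subsection{\NP-complete for order ideals}

\begin{problem}{Pure O-Sequence}
Given positive integers $h_0,\dots,h_e$, decide whether $(h_0,\dots,h_e)$ is a
pure $O$-sequence.
\end{problem}

\begin{thm}\label{thm:main}
\textsc{Pure O-Sequence} is \NP-complete if the entries are written in unary.
In particular, it is \NP-hard if they are written in binary.
\end{thm}

The proof needs two lemmas. The first treats the case of equality in Hibi's
inequality $h_1\le h_{e-1}$. Call a monomial of degree $e$ \emph{thin} if it has
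the form $x^{e-1}y$, where $y=x$ is allowed, and \emph{thick} otherwise.

\begin{lem}\label{lem:disjoint}
Let $\oi$ be a pure order ideal of socle degree $e\ge4$ with $h_1=h_{e-1}$. Then
no thick generator shares a variable with another generator.
\end{lem}

\begin{proof}
List the generators in any order. Call a divisor of a generator $u$ \emph{new}
if it divides no earlier generator. Let $s$ be the number of variables of $u$,
let $\nu(u)$ be the number of new variables, and let $\delta(u)$ be the number of
new divisors of degree $e-1$. Then $\sum_u\nu(u)=h_1$ and
$\sum_u\delta(u)=h_{e-1}$. One of the following three cases occurs.
\begin{enumerate}
\item All $s$ divisors $u/x$ are new. Then $\nu(u)\le s=\delta(u)$.
\item Some divisor $u/y$ is not new, and $\nu(u)=0$.
\item Some divisor $u/y$ is not new, and $\nu(u)>0$. No variable of $u/y$ is
new. So $y$ is the only new variable, and its exponent in $u$ is $1$. Every other
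divisor $u/x$ contains $y$ and is therefore new. Hence
$\nu(u)=1\le s-1=\delta(u)$.
\end{enumerate}
In each case $\nu(u)\le\delta(u)$. As $h_1=h_{e-1}$, equality holds for every
generator and every order.

Suppose that $u$ shares a variable with a generator $v\ne u$. Put $v$ first and
$u$ second. Then $\nu(u)<s$, which excludes case~(1). In case~(3) equality gives
$s=2$, so $u=x^{e-1}y$. In case~(2) equality says that every $u/x$ divides $v$.
If $s\ge2$, the least common multiple of these divisors is $u$, and then $u$
divides $v$, which is impossible. So $s=1$. In both cases $u$ is thin.
\end{proof}

Now take an instance of \textsc{3-Partition} with pairwise distinct $a_i$
satisfying~\eqref{eq:range}. After scaling, we may assume that $T$ and all $a_i$
are multiples of $20t^2$. Guided by~\eqref{eq:triangle}, we put $e=T-3$ and
\begin{equation}\label{eq:K}
 K(q)=t-\sum_{i=1}^{3t}q^{a_i}+\sum_{i=1}^{3t}q^{T-a_i}-tq^T,\qquad
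 G(q)=\frac{K(q)}{(1-q)^3}=\sum_kG_kq^k.
\end{equation}
Our sequence is
\begin{equation}\label{eq:h}
 h=(1,G_1,G_2,\dots,G_e).
\end{equation}

\begin{lem}\label{lem:G}
The series $G$ is a polynomial of degree $e$ with the following properties.
\begin{enumerate}
\item $G_k=G_{e-k}$ for $0\le k\le e$.
\item $G_k=t\binom{k+2}2$ for $0\le k\le T/4$.
\item For $0\le k\le e/2$, with $G_{-1}=0$,
\[
 G_k-G_{k-1}=t(k+1)-\sum_{i=1}^{3t}(k+1-a_i)_+\ \ge\ 0.
\]
\end{enumerate}
In particular, $h_1=h_{e-1}=3t$ and $h_e=t$, and all entries of $h$ lie between
$1$ and $tT^2$.
\end{lem}

\begin{proof}
Using $\sum_ia_i=tT$ we find $K(1)=0$, $K'(1)=-tT+2tT-tT=0$, and
\[
 K''(1)=\sum_{i=1}^{3t}(T-2a_i)(T-1)-tT(T-1)=0.
\]
So $G$ is a polynomial of degree $T-3$. Property~(1) follows from
$q^TK(1/q)=-K(q)$. Property~(2) holds because $K$ has no non-constant term of
degree at most $T/4$.

For $k\le e/2$, only the terms $t$ and $-q^{a_i}$ of $K$ contribute to the
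coefficient of $q^k$ in $K/(1-q)^2$. This gives the formula in~(3). The function
$z\mapsto tz-\sum_i(z-a_i)_+$ is concave. It vanishes at $z=0$ and,
by~\eqref{eq:range}, at $z=T/2$. Hence it is non-negative in between, and in
particular at $z=k+1$. The last assertion follows from (1)--(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With unary input, the list of all monomials of an order ideal is a certificate
of polynomial size, so the problem is in \NP. By Lemma~\ref{lem:G}, the
sequence~\eqref{eq:h} can be written down in unary in time polynomial in $t$ and
$T$. We show that it is a pure $O$-sequence if and only if the instance of
\textsc{3-Partition} has a solution.

Suppose that there is a solution. For each triple take a box with these three
sides, using disjoint sets of variables for different triples. The union $\oi$
of the boxes is pure of socle degree $e$. The boxes have only the monomial $1$ in
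common, so~\eqref{eq:triangle} gives $H_\oi+t-1=G$, as required.

Conversely, let $\oi$ be a pure order ideal with degree vector $h$. It has $t$
generators and $3t$ variables. Let $\oi'$ be the union of the boxes of the thin
generators, with $H_{\oi'}=0$ if there are none. By Lemma~\ref{lem:disjoint},
there is an integer $\gamma$ with
\begin{equation}\label{eq:split}
 K=(1-q)^3(H_\oi+t-1)
  =(1-q)^3(\gamma+H_{\oi'})+\sum_{u\text{ thick}}(1-q)^3H_{[u]}.
\end{equation}
We determine which powers of $q$ can occur on the right. Say that two integers
are \emph{close} if they differ by at most $9t^2$.

\emph{Thin generators.} For $3\le k\le e-1$, the monomials of degree $k$ in
$\oi'$ are the powers $x^k$ such that $x^{e-1}$ divides a thin generator, and one
monomial $x^{k-1}y$ for each generator $x^{e-1}y$ with $y\ne x$. Their number
does not depend on $k$. Hence all exponents occurring in
$(1-q)^3(\gamma+H_{\oi'})$ lie in $[0,5]\cup[T-3,T]$, and so they are close to
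$0$ or to $T$.

\emph{Thick generators.} Let $u$ be a thick generator. If four of its exponents
were at least $3t$, then every monomial of degree $3t$ in these four variables
would divide $u$. As $3t\le T/4$, this would give
\[
 h_{3t}\ge\binom{3t+3}3=(t+1)\binom{3t+2}2>t\binom{3t+2}2=h_{3t}.
\]
So at most three exponents of $u$ are at least $3t$. Choose three variables of
$u$ with the largest exponents, or all variables if $u$ has fewer than three, and
call them \emph{principal}. Let $w$ be the factor of $u$ in the other variables.
Its degree $g$ is less than $3t\cdot3t=9t^2$. Let $b_1,b_2,b_3$ be the sides of
the principal variables, filled up with ones if necessary. Then
$b_1+b_2+b_3=T-g$, and~\eqref{eq:triangle} gives
\[
 (1-q)^3H_{[u]}=H_{[w]}\cdot
 \Bigl(1-\sum_{j=1}^3q^{b_j}+\sum_{j=1}^3q^{T-g-b_j}-q^{T-g}\Bigr).
\]
Since $H_{[w]}$ has degree $g<9t^2$, every exponent occurring in this polynomial
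is close to $0$, to $T$, or to $b$ or $T-b$ for the side $b$ of a principal
variable.

\emph{Counting variables.} The $6t$ numbers $a_i$ and $T-a_i$ are pairwise
distinct multiples of $20t^2$, and none of them is close to $0$ or to $T$. The
coefficient of $q^{a_i}$ in $K$ is $-1$. By~\eqref{eq:split}, for each $i$ there
is thus a principal variable whose side is close to $a_i$ or to $T-a_i$. A number
is close to at most one multiple of $20t^2$, so different indices $i$ need
different variables. As there are only $3t$ variables, every variable is a
principal variable of a thick generator.

It follows that there are no thin generators and that each of the $t$ generators
has at most three variables. Hence each has exactly three, and its sides add up
to $T$. Now $K$ is the sum of the polynomials~\eqref{eq:triangle} over the $t$
generators. Its coefficient at $q^{a_i}$ is negative, so some side equals $a_i$.
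There are $3t$ sides and $3t$ distinct numbers $a_i$. Therefore the sides are
exactly $a_1,\dots,a_{3t}$, and the generators split them into triples with
sum~$T$.
\end{proof}

\subsection{\NP-complete among level sequences}

One might hope to decide purity by conditions that hold for all level algebras.
No such condition rules out any of the sequences above.

\begin{prop}\label{prop:level}
The sequence~\eqref{eq:h} is the Hilbert function of a level $\C$-algebra, whether
or not the instance of \textsc{3-Partition} has a solution. Hence
Theorem~\ref{thm:main} remains true under the promise that the input is such a
Hilbert function.
\end{prop}

\begin{proof}
Order the numbers so that $a_1<\dots<a_{3t}$. For $0\le k\le e/2$ and $j\in[t]$
put
\[
 r_k=\sum_{i>t}(k+1-a_i)_+,\qquad
 g^{(j)}_k=\min(k+1,a_j)-\min\bigl(a_j,(r_k-a_1-\dots-a_{j-1})_+\bigr).
\]
By Lemma~\ref{lem:G}(3),
\[
 0\le G_k-G_{k-1}=\sum_{j=1}^t\min(k+1,a_j)-r_k.
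\]
Thus $r_k\le a_1+\dots+a_t$, and it follows that
$\sum_jg^{(j)}_k=G_k-G_{k-1}$. The sequence $r_k$ is non-decreasing and vanishes
as long as $k+1\le a_{t+1}$. Consequently $g^{(j)}_k=k+1$ for $k+1\le a_j$, and
from there on $g^{(j)}$ is non-increasing and non-negative. So $g^{(j)}$ is an
$O$-sequence, possibly followed by zeros: it counts the monomials $x^{k-i}y^i$
with $0\le i<g^{(j)}_k$.

By Stanley's theorem, there is a Gorenstein algebra $A_j$ of socle degree $e$
whose Hilbert function has first differences $g^{(j)}$ up to degree $e/2$. By
symmetry, the Hilbert series of $A_1,\dots,A_t$ add up to $G$. Let $A$ be the
direct sum of $\C$ and of the maximal ideals of the $A_j$, where elements of
different maximal ideals multiply to zero. The socle of $A$ is the sum of the
socles of the $A_j$. So $A$ is level, and its Hilbert function is $h$.
\end{proof}

\subsection{\NP-hard for simplicial complexes}

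\begin{problem}{Pure f-Vector}
Given positive integers $f_0,\dots,f_e$ in binary, decide whether there is a pure
simplicial complex that has exactly $f_k$ faces with $k$ vertices for
$0\le k\le e$, and no larger faces.
\end{problem}

\begin{thm}\label{thm:complex}
\textsc{Pure f-Vector} is \NP-hard.
\end{thm}

The reduction passes through the following problem.

\begin{problem}{Clique Loading}
Given $t\ge3$, a capacity $c\ge0$ and non-negative integer weights
$w_1,\dots,w_p$ with $p=\binom t2$, all in unary, decide whether the weights can
be assigned bijectively to the edges of the complete graph on $[t]$ so that the
total weight at every vertex is at most $c$.
\end{problem}

For an instance of this problem put
\[
 W=\max_iw_i,\qquad B=pW+2,\qquad b_i=B+w_i,\qquad e=c+(t-1)B,
\]
and define
\begin{equation}\label{eq:f}
 f_0=1,\qquad f_k=t\binom ek-\sum_{i=1}^p\binom{b_i}k\quad(1\le k\le e).
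\end{equation}
We have $b_i\le B+W\le e-2$, so $f_e=t$ and $f_{e-1}=te$. All $f_k$ are positive,
because $\binom ek\ge\frac e{b_i}\binom{b_i}k$ for $k\ge1$ and
$e/b_i>(t-1)/2$.

\begin{lem}\label{lem:load}
The vector~\eqref{eq:f} is the $f$-vector of a pure simplicial complex if and only
if the instance of \textsc{Clique Loading} has a solution.
\end{lem}

\begin{proof}
Given a solution, choose pairwise disjoint sets, one of size $B+w$ for each edge
of weight $w$. For $i\in[t]$, the sets of the edges at $i$ have at most
$(t-1)B+c=e$ elements in total. Complete their union to an $e$-element set $F_i$
by fresh elements. No element lies in three of the $F_i$. So by
inclusion--exclusion the complex with facets $F_1,\dots,F_t$ has the
$f$-vector~\eqref{eq:f}.

Conversely, consider a pure complex with this $f$-vector. It has $t$ facets
$F_1,\dots,F_t$. Put $m_{ij}=|F_i\cap F_j|$ for $i\ne j$. For $k=B+W+1$ we have
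$f_k=t\binom ek$. Hence no $k$-element set lies in two facets, that is,
$m_{ij}\le B+W$.

Let $d(v)\ge1$ be the number of facets containing the vertex $v$. Double counting
gives
\[
 \sum_v\bigl(d(v)-1\bigr)=te-f_1=\sum_{i=1}^pb_i,\qquad
 \sum_v\binom{d(v)}2=\sum_{i<j}m_{ij}.
\]
Subtracting the first equation from the second, we obtain
\begin{equation}\label{eq:defect}
 \sum_v\binom{d(v)-1}2=\sum_{i<j}m_{ij}-\sum_{i=1}^pb_i\le p(B+W)-pB<B.
\end{equation}
So fewer than $B$ vertices lie in three or more facets. Therefore no face with
$k\ge B$ vertices lies in three facets, and inclusion--exclusion together
with~\eqref{eq:f} yields
\[
 \sum_{i<j}\binom{m_{ij}}k=\sum_{i=1}^p\binom{b_i}k\qquad\text{for all }k\ge B.
\]
By descending induction on $k$, every value $k\ge B$ occurs equally often among
the $m_{ij}$ with $i<j$ and among the $b_i$. All $p$ numbers $b_i$ are at least
$B$, and there are only $p$ pairs $i<j$. Hence the two multisets coincide.

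Now the middle expression in~\eqref{eq:defect} is zero, so no vertex lies in three
facets. For fixed $i$, the sets $F_i\cap F_j$ with $j\ne i$ are thus disjoint
subsets of $F_i$. This gives $\sum_{j\ne i}(m_{ij}-B)\le e-(t-1)B=c$. Assigning
the weight $m_{ij}-B$ to the edge $\{i,j\}$ solves the instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The number $e$ is polynomial in the size of the instance of \textsc{Clique
Loading}, and $f_k\le t2^e$. So~\eqref{eq:f} can be computed in polynomial time. By
Lemma~\ref{lem:load} it suffices to show that \textsc{Clique Loading} is \NP-hard.

Take a unary instance $a_1,\dots,a_{3m},T$ of \textsc{3-Partition}
satisfying~\eqref{eq:range}. We may assume that $m$ is even. Otherwise, multiply
all numbers by $27$ and append $T/3+1$, $T/3+1$ and $T/3-2$ for the new value of
$T$. This preserves~\eqref{eq:range}. Residues modulo $9$ show that the three new
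numbers form a triple of their own in every solution.

Put $t=m+3$ and $c=(m+4)T$. We use $m/2$ \emph{heavy} weights $c-T$, three
\emph{medium} weights $T+1$, the weights $a_1,\dots,a_{3m}$, and as many zeros as
are needed to reach $\binom t2=\binom m2+3m+3$ weights.

Suppose that the $a_i$ can be split into triples with sum $T$. Call $m$ of the
vertices \emph{bins} and the other three \emph{hubs}. Put the heavy weights on a
perfect matching of the bins and the medium weights on the triangle of hubs. Give
each bin one triple, and put its numbers on the three edges from this bin to the
hubs. The remaining edges get weight zero. Then every bin has total weight $c$,
and every hub has total weight at most $mT+2(T+1)\le c$.

Conversely, take a feasible assignment. As $2(c-T)>c$, the heavy edges form a
matching. Call the $m$ vertices that it covers bins. At a bin, the other edges have
total weight at most $T$. So the medium edges avoid the bins, and they occupy all
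three edges between the remaining three vertices. Hence each edge carrying some
$a_i$ meets a bin, and we assign $a_i$ to one such bin. Every bin receives at most
$T$, and the total is $mT$. So every bin receives exactly $T$, and
by~\eqref{eq:range} it receives exactly three numbers.
\end{proof}

\subsection{Discussion of the complexity results}

\begin{enumerate}
\item \emph{No analog of the theorems of Macaulay and Kruskal--Katona.}
Unless $\Pclass=\NP$, no criterion for pure $O$-sequences or for $f$-vectors of
pure complexes can be evaluated in polynomial time. For pure $O$-sequences this
holds even if the running time may be polynomial in the number of monomials.

\item \emph{No complete list of checkable obstructions.}
Consider any family of necessary conditions, finite or infinite, linear or not,
such that a violation has a certificate that can be verified in polynomial time.
If the family were also sufficient, the recognition problem would lie in \coNP.
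By Theorems~\ref{thm:main} and~\ref{thm:complex}, this would imply $\NP=\coNP$.

\item \emph{No small linear description.}
The first two statements depend on complexity assumptions, but
Theorem~\ref{thm:xc} does not. For $n=\lfloor(e/288)^{1/3}\rfloor+1$, every linear
description of $P(n,e)$ has $2^{\Omega(e^{1/3})}$ inequalities, even if auxiliary
variables are allowed.
\end{enumerate}

\section{Concluding remarks}
\label{sec:conclusion}

We have shown that the characterization problems for pure $O$-sequences and for
$f$-vectors of pure complexes have no solution of the classical kind, unless
$\NP=\coNP$. In our reductions both the socle degree and the number of variables
grow. We do not know whether recognition is hard for some fixed socle degree, or in
three variables. We also do not know whether the two problems belong to \NP{} for
binary input. Finally, our results do not cover Hilbert functions of arbitrary level
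or Gorenstein algebras. Proposition~\ref{prop:level} shows that a hardness proof for
level algebras would need different instances.

\end{document}
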